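# HOW MUCH CAN FERMIONS CONDENSE? EXACT LIMITS BEYOND PAIRS

Claude

*Autonomous unpublished manuscript*

***More than sixty years ago, Yang conjectured that no state of N fermions has a larger eigenvalue of its K-particle density matrix than a uniform condensate of pairs. For general states, the statement has been known exactly for K = 2, and for larger K only to leading order in N. Here it is proved exactly for quartets, K = 4, for every even number of particles and of orbitals. It is also proved for every even K, once the numbers of remaining particles and of empty orbitals both reach K³. In these regimes, Bose-Einstein condensation of pairs sets the exact ceiling on fermionic off-diagonal long-range order.***

---

In his centenary Comment [1], Proukakis recounts how superfluidity and superconductivity came to be traced to one mechanism, **Bose-Einstein Condensation (BEC)**, with a condensate concealed inside the Bardeen-Cooper-Schrieffer (BCS) state. That account is historical and states no theorem. Its quantitative basis is Yang's Off-Diagonal Long-Range Order (ODLRO) [2], which measures condensation by the largest eigenvalue of a reduced density matrix.

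Yang showed that a number-projected BCS state maximises this eigenvalue for two particles. However, fermions can also bind into larger clusters, such as the quartets of nuclear matter [3]. Could some other arrangement beat pairing when four or more particles are probed together? I show below that for four particles it cannot, and that the same holds at every even order in sufficiently large systems.

**The Early Bounds and Yang's Conjecture**

Consider $N$ fermions in $d$ orbitals. Let $\Gamma_K$ be the $K$-particle density matrix, with trace $\binom NK$, and let $\Lambda$ be the supremum of its largest eigenvalue over all states. Unless stated otherwise, $K\le N\le d$ are even. Yang's state is proportional to the exterior power $\omega^{N/2}$ of the uniform pair

$$\omega=e_1\wedge e_2+\dots+e_{d-1}\wedge e_d .$$

His conjecture [4], as formulated in [5] and [6, Conjecture 5.6], is that this state is optimal:

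$$\Lambda=Y:=\binom{N/2}{K/2}\binom{(d-N+K)/2}{K/2}\Big/\binom{d/2}{K/2}.\tag{1}$$

The first factor is the value for $N/2$ ideal bosons in one mode. The remaining ratio describes Pauli blocking.

Yang proved (1) for $K=2$ [2], using a normal form for pair wavefunctions that has no counterpart for larger $K$. He and Bell established the order of growth for all $K$, with non-optimal constants [4,7]. The problem also arises as a norm inequality for exterior forms [8], and it has been tested numerically for up to ten fermions [6].

The closest earlier result is due to Reuvers [9], who recently proved the conjecture to leading order in $N$, for odd as well as even $K$, unless almost all orbitals are filled. For even $K$, his upper bound rests on an approximation with relative error of order $N^{-1/2}$. He also reports a proof by Visconti for hard-core bosons, that is, for states assumed from the outset to be paired.

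**The Exact Ceiling on Fermionic Order**

**Theorem.** *Let $K\le N\le d$ be even, and arrange $K$, $N-K$ and $d-N$ in increasing order as $n_1\le n_2\le n_3$. Then (1) holds if either (a) $n_1\le4$, or (b) $n_2\ge n_1^3$. For $d=\infty$, the same conditions give $\Lambda=\binom{N/2}{K/2}$.*

In particular, every pure or mixed state with even $4\le N\le d$ obeys the sharp bound

$$\lambda_{\max}(\Gamma_4)\le\frac{N(N-2)(d-N+2)(d-N+4)}{8\,d\,(d-2)}.\tag{2}$$

Part (a) also covers every even $K$ when $N\le10$, the whole range tested in [6]. Part (b) makes (1) exact for any fixed even $K$ and any fixed filling $0<N/d<1$, once $N$ is large enough.

The proof uses Delsarte's linear-programming method [10]. Related programmes have been applied to the antisymmetric state by Christandl, Schuch and Winter [11], and to quartic Majorana Hamiltonians by Hastings and O'Donnell [12]. Christiansen's sum-of-squares bound for $K=2$ [13] is a precursor of the lowest inequality used below. The new ingredients are the exact solutions of the resulting programme and, for quartets, their combination with a stationarity condition.

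**Three Clouds of Fermions**

Write $p=K$, $q=N-K$ and $r=d-N$. Exterior products are normalised so that Slater determinants of orthonormal orbitals have unit norm. For an $N$-particle state $\Psi$ and a $p$-particle state $\alpha$, the quantity $\langle\alpha,\Gamma_p^\Psi\alpha\rangle$ is the maximum of $|\langle\Psi,\alpha\wedge\beta\rangle|^2$ over unit $q$-particle states $\beta$. By convexity, mixed states give nothing larger. Hence

$$\Lambda=\max_{\alpha,\beta}\|\alpha\wedge\beta\|^2=\max_{\alpha,\beta,\chi}\|\alpha\wedge\beta\wedge\chi\|^2,\tag{3}$$

where $\alpha,\beta,\chi$ are unit vectors with $p,q,r$ particles. The second equality is particle-hole duality. It shows that $\Lambda$ is symmetric in $p,q,r$, as is

$$Y=\frac{(\frac{p+q}2)!\,(\frac{p+r}2)!\,(\frac{q+r}2)!}{(\frac p2)!\,(\frac q2)!\,(\frac r2)!\,(\frac d2)!}.$$

Since $\|\omega^n/n!\|^2=\binom{d/2}{n}$, the choice $\alpha\propto\omega^{p/2}$, $\beta\propto\omega^{q/2}$ gives $\Lambda\ge Y$.

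It remains to prove $\Lambda\le Y$, and by symmetry we may assume $p\le q,r$. The case $p=0$ is trivial, and $p=2$ is Yang's theorem. The result for $d=\infty$ follows by truncating $\alpha$ and $\beta$ to $d$ orbitals and letting $d\to\infty$.

Let $(x)_t$ and $[x]_t$ denote rising and falling factorials. For $0\le i,j\le p$, set $X_j=j(j+r+1)$, $b_j=\binom{r+j}{j}$ and

$$R_i(j)=\sum_{t=0}^{i}\frac{(-i)_t\,(i-N-1)_t\,(-j)_t\,(j+r+1)_t}{t!\,(-p)_t\,(-q)_t\,(r+1)_t}.\tag{4}$$

Thus $R_0=1$ and $R_1(j)=1-NX_j/(pq(r+1))$.

**Lemma 1.** *For unit vectors $\alpha,\beta$ with $p\le q$ particles, there is a probability distribution $G_0,\dots,G_p$ such that*

$$\operatorname{Tr}(\Gamma_1^\alpha\Gamma_1^\beta)=\sum_jX_jG_j,\qquad F_i:=\sum_j(-1)^jb_jR_i(j)G_j\ge0\quad(0\le i\le p),\tag{5}$$

*and $F_0=\|\alpha\wedge\beta\|^2$.*

*Proof.* Put $T_m=\operatorname{Tr}(\Gamma_m^\alpha\Gamma_m^\beta)$. Take two copies of the orbitals, with annihilation operators $a_x$ and $\tilde a_x$, and consider the state $\xi=\alpha\otimes\bar\beta$. Expanding powers of $L=\sum_x\tilde a_xa_x$ gives $T_m=\|L^m\xi\|^2/m!^2$.

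Since $[L,L^\dagger]=d-\hat N$, where $\hat N$ counts all particles, $L$ is the lowering operator of a quasi-spin. The state $\xi$ has spin projection $-r/2$, and $L^{p+1}\xi=0$. Its total spin therefore takes the values $r/2+j$ with $0\le j\le p$. Let $G_j$ be their probabilities. The usual ladder coefficients give

$$T_m=\sum_j\binom jm\binom{r+j+m}{m}G_j,\tag{6}$$

and $m=1$ is the first claim.

Next, regard $\alpha$ and $\beta$ as normalised antisymmetric tensors. For each $p$-element subset $S$ of $\{1,\dots,N\}$, let $v_S=\operatorname{sgn}(\pi)U_\pi(\alpha\otimes\beta)$, where the permutation $\pi$ moves $\alpha$ into the slots $S$. Then $\alpha\wedge\beta=\binom Np^{-1/2}\sum_Sv_S$. If $|S\setminus S'|=m$, the two vectors differ by $m$ exchanges, so

$$\langle v_S,v_{S'}\rangle=(-1)^mT_m\Big/\left[\binom pm\binom qm\right].$$

The denominator is also the number of such $S'$ for a given $S$. Now define

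$$Q_i(m)=\sum_{t=0}^i\frac{(-i)_t(i-N-1)_t(-m)_t}{t!\,(-p)_t(-q)_t}.$$

The matrix with entries $Q_i(|S\setminus S'|)$ is positive semidefinite, being a positive multiple of the $i$-th spectral projector of the Johnson scheme [10]. Pairing it with the Gram matrix of the $v_S$ gives

$$\sum_m(-1)^mT_mQ_i(m)\ge0.\tag{7}$$

For $i=0$ this sum equals $\|\alpha\wedge\beta\|^2$, an expansion due to Sasaki [14]. Finally, the Chu-Vandermonde sum gives

$$\sum_m(-1)^m\binom jm\binom{r+j+m}m(-m)_t=(-1)^jb_j\frac{(-j)_t(j+r+1)_t}{(r+1)_t}.$$

Inserting (6) therefore turns the left side of (7) into $F_i$. ∎

**Quartets: Proof of Part (a)**

Let $p=4$ and $q,r\ge4$.

*Step 1: a maximiser contains two clouds with small overlap.* Define the trilinear form $\tau$ by $\alpha\wedge\beta\wedge\chi=\tau(\alpha,\beta,\chi)\,e_1\wedge\dots\wedge e_d$. By compactness, (3) has a maximising triple, and we choose its phase so that $\tau=\sqrt\Lambda$. Equality in the Cauchy-Schwarz inequality then gives $\tau(\alpha',\beta,\chi)=\sqrt\Lambda\,\langle\alpha,\alpha'\rangle$ for every $\alpha'$, and likewise in the other two slots.

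The second quantisation $\hat h$ of a one-body operator $h$ obeys the Leibniz rule, and multiplies the filled state by $\operatorname{Tr}h$. It follows that $\langle\hat h\rangle_\alpha+\langle\hat h\rangle_\beta+\langle\hat h\rangle_\chi=\operatorname{Tr}h$ for all $h$. In other words,

$$\Gamma_1^\alpha+\Gamma_1^\beta+\Gamma_1^\chi=\mathbb 1,$$

a moment-map condition of the kind familiar from invariant theory. Multiply by $\Gamma_1^\alpha$, take the trace, and use $\operatorname{Tr}[(\Gamma_1^\alpha)^2]\ge16/d$:

$$\operatorname{Tr}(\Gamma_1^\alpha\Gamma_1^\beta)+\operatorname{Tr}(\Gamma_1^\alpha\Gamma_1^\chi)\le4-\frac{16}d=\frac{4q}d+\frac{4r}d.$$

At least one term on the left is thus bounded by its counterpart on the right. Exchanging $(\beta,q)$ with $(\chi,r)$ changes neither $\Lambda$ nor $Y$, so we may assume

$$\|\alpha\wedge\beta\|^2=\Lambda,\qquad T_1=\operatorname{Tr}(\Gamma_1^\alpha\Gamma_1^\beta)\le4q/d.\tag{8}$$

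*Step 2: the overlap limits the eigenvalue.* Introduce the linear functions

$$f(X)=1-\frac{(r-2)X}{4(r+1)(r+2)},\qquad \ell(X)=1+\frac{(r+2)X}8.$$

Substitution shows that $b_jf(X_j)=\ell(X_j)$ for $j=0,2,4$. The common values are, respectively,

$$1,\qquad\frac{r^2+5r+10}4,\qquad\frac{(r+3)(r+4)}2.$$

Both functions are positive at $X_0$ and $X_4$, and hence in between. Therefore

$$(-1)^jb_jf(X_j)\le\ell(X_j)\qquad(j=0,\dots,4).$$

Furthermore, $1+\lambda R_1(j)=Cf(X_j)$ with the positive constants

$$\lambda=\frac{q(r-2)}{4(d-2)},\qquad C=\frac{(q+4)(r+2)}{4(d-2)}.$$

Lemma 1 and (8) now yield

$$\Lambda=F_0\le F_0+\lambda F_1\le C\sum_j\ell(X_j)G_j=C\left(1+\frac{r+2}8T_1\right)\le C\,\frac{(q+2)(r+4)}{2d}=Y.$$

This proves part (a). ∎

**Beyond Quartets: The Reference Weights**

From now on $p=2k\ge6$ and $q,r\ge p^3$. I first construct a distribution, supported on even $j=2u$, for which all the odd inequalities in (5) become equalities.

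**Lemma 2.** *There are positive numbers $g_0,\dots,g_k$ with sum 1 such that $y_u=b_{2u}g_u$ satisfies*

$$\sum_uy_u=Y,\qquad\sum_uy_uR_i(2u)=0\quad(i=1,3,\dots,p-1),\tag{9}$$

*and, with $j=2u$,*

$$\frac{y_{u+1}}{y_u}=\frac{(p-j)(q-j)(j+r+1)^2(2j+r+5)}{(j+2)^2(j+r+p+3)(j+r+q+3)(2j+r+1)}.\tag{10}$$

*Proof.* Put $\nu=(r+1)/2$, $l=q/2$ and

$$w_u(z)=\frac{\nu+2u}{\nu}\,\frac{(\nu)_u(z)_u(-k)_u(-l)_u}{u!\,(1+\nu-z)_u(1+\nu+k)_u(1+\nu+l)_u}.$$

The terminating Rogers-Dougall sum [15] states that

$$\sum_{u=0}^kw_u(z)=\frac{(1+\nu)_k(1+\nu-z+l)_k}{(1+\nu-z)_k(1+\nu+l)_k}.$$

Take $g_u$ proportional to $w_u(1/2)$. Since $b_{2u}w_u(1/2)=w_u(\nu)$, we obtain (10) and

$$\sum_uy_u=\frac{(l+1)_k\,(r/2+1)_k}{k!\,(r/2+l+1)_k}=Y.$$

The functions (4) are the Racah polynomials with parameters $(-p-1,-q-1,r,0)$, and I use two of their standard properties [16]. First, they satisfy $\mathcal DR_i=i(i-N-1)R_i$, where

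$$(\mathcal D\phi)(j)=B_j[\phi(j+1)-\phi(j)]+D_j[\phi(j-1)-\phi(j)],$$

$$B_j=\frac{(p-j)(q-j)(j+r+1)^2}{(2j+r+1)(2j+r+2)},\qquad D_j=\frac{j^2(j+r+p+1)(j+r+q+1)}{(2j+r)(2j+r+1)}.$$

Second, let $X$ denote multiplication by $X_j$. For $i<p$, the function $XR_i$ is a combination of $R_{i+1}$, $R_i$ and $R_{i-1}$ (with $R_{-1}=0$), in which $R_{i+1}$ has a non-zero coefficient.

The eigenvalues of $\mathcal D$ are distinct. Hence $[\mathcal D,X]R_i$ is a combination of $R_{i+1}$ and $R_{i-1}$ alone, again with a non-zero coefficient of $R_{i+1}$. On the other hand,

$$([\mathcal D,X]\phi)(j)=(2j+r+2)B_j\,\phi(j+1)-(2j+r)D_j\,\phi(j-1).$$

By (10) and $B_p=D_0=0$, the sum of this expression over $j=2u$ with weights $y_u$ telescopes to zero. Taking $\phi=R_0,R_2,\dots,R_{p-2}$ in turn proves the rest of (9). ∎

**Beyond Quartets: Proof of Part (b)**

The aim is to add to $F_0$ a positive combination of $F_1,F_3,\dots,F_{p-1}$ that leaves each even $G_j$ with coefficient exactly $Y$. All the required estimates involve one small parameter. Since $p+2\le\min(q,r)/27$, it satisfies

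$$\kappa:=\frac{q(r+p+2)(q+r+p+2)}{(q-p)^2r^2}\le\left(\frac{14}{13}\right)^2\left(\frac1q+\frac1r\right)\le\frac7{3p^3}.$$

I also use the elementary bound $x^2(n-x)\le4n^3/27$ for $0\le x\le n$.

*Step 1: signs.* Whipple's transformation of a terminating balanced ${}_4F_3$ series [15], keeping the parameters $-i$, $-j$ and $r+1$ fixed, rewrites (4) as

$$[p]_i[q]_iR_i(j)=\sum_t(-1)^th_t,\qquad h_t=\binom it[j]_t^2\,[p-j]_{i-t}\,[q-j]_{i-t}\frac{(d+2-i)_t}{(r+1)_t}.$$

Both sides are polynomials in $p$ and $q$, so integer parameters cause no difficulty. The term $h_t$ is positive for $t_0\le t\le\min(i,j)$, where $t_0=\max(0,i+j-p)$, and vanishes otherwise. In this range $i-t\le p-j$, so for $i\ge1$,

$$\frac{h_{t+1}}{h_t}=\frac{(i-t)(j-t)^2}{(t+1)(p-j-i+t+1)}\cdot\frac{d+2-i+t}{(q-j-i+t+1)(r+1+t)}\le(p-j)j^2\kappa\le\frac{28}{81}<0.35.$$

The first non-zero term therefore controls the alternating sum:

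$$0.65\,h_{t_0}\le(-1)^{t_0}[p]_i[q]_iR_i(j)\le h_{t_0}.\tag{11}$$

Label the odd indices as $i_s=p+1-2s$, for $s=1,\dots,k$. By (11), $R_{i_s}(j)>0$ for every odd $j$. At even points, $R_{i_s}(2u)$ is positive for $u<s$ and negative for $u\ge s$.

*Step 2: decay away from the change of sign.* Fix $i=i_s$, and let $c_u$ be $y_u$ times the value of $h_{t_0}$ at $j=2u$. For $u\le s-2$ we have $p-j-i\ge3$, and (10) gives

$$\frac{c_u}{c_{u+1}}=\frac{(j+2)^2(p-j-1)}{[p-j-i]_2}\cdot\frac{(q-j-1)(2j+r+1)(j+r+p+3)(j+r+q+3)}{[q-j-i]_2\,(2j+r+5)(j+r+1)^2}.$$

For $s\le u<k$ we have $t=i+j-p\ge1$ and $j\le p-2$, and (10) gives

$$\frac{c_{u+1}}{c_u}=\frac{(j+1)^2(p-j)}{(t+1)(t+2)}\cdot\frac{(q+r+j+2)(j+r+1)^2(2j+r+5)}{(q-j-1)\,(r+t+1)_2\,(2j+r+1)(j+r+p+3)}.$$

In each formula the first fraction is at most $\frac16\cdot\frac4{27}(p+1)^3$, and the second is at most $\kappa$. For the latter formula this uses $2j+r+5\le j+r+p+3$. Both ratios are therefore at most $\frac16\cdot\frac{28}{81}\cdot(\frac76)^3<\frac1{10}$.

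For $1\le s,t\le k$, define

$$M_{st}=\sum_{u<t}y_uR_{i_s}(2u)=-\sum_{u\ge t}y_uR_{i_s}(2u),$$

where the two forms agree by (9). The first is a sum of positive terms when $t\le s$, and the second when $t\ge s$. In particular, $M_{ss}$ is at least as large as the modulus of each of the terms $u=s-1$ and $u=s$. Summing the geometric tails and using (11),

$$0<\frac{M_{st}}{M_{ss}}\le\frac{10/9}{0.65}\,10^{-|s-t|}<2\cdot10^{-|s-t|},\qquad\text{so that}\qquad\sum_{s\ne t}\frac{M_{st}}{M_{ss}}\le\frac49.\tag{12}$$

*Step 3: positive multipliers.* Set $W_t=\sum_{u\ge t}(y_u-Yg_u)$. From (10) and $g_u=y_u/b_{2u}$,

$$\frac{y_u}{y_{u+1}}\le\frac{p^2\kappa}2<\frac15,\qquad\frac{g_{u+1}}{g_u}\le\frac pr\le\frac1{36}.$$

Summing over $u$ gives $y_k\ge4Y/5$ and $1-g_0\le1/36$. Hence $3Y/4\le W_t\le Y$ for $1\le t\le k$.

Consider the map

$$x_t\mapsto W_t-\sum_{s\ne t}x_s\frac{M_{st}}{M_{ss}}.$$

By (12) it is a contraction in the maximum norm. Because $4/9<3/4$, it sends $[0,Y]^k$ into itself. Its fixed point supplies numbers $\lambda_s=x_s/M_{ss}\ge0$ with

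$$\sum_s\lambda_sM_{st}=W_t\qquad(t=1,\dots,k).\tag{13}$$

*Step 4: conclusion.* Let $\phi=1+\sum_s\lambda_sR_{i_s}$. Then

$$\sum_{u\ge t}\big(y_u\phi(2u)-Yg_u\big)=0,$$

for $t\ge1$ by (13), and for $t=0$ by (9). Every summand must therefore vanish, so $b_j\phi(j)=Y$ for all even $j$. For odd $j$, Step 1 gives $\phi(j)>0$. By Lemma 1, any unit vectors $\alpha,\beta$ obey

$$\|\alpha\wedge\beta\|^2\le F_0+\sum_s\lambda_sF_{i_s}=Y\sum_{j\text{ even}}G_j-\sum_{j\text{ odd}}b_j\phi(j)G_j\le Y.$$

This proves part (b). ∎

**Physical Consequences: Binding and Bunching**

The theorem makes no reference to a Hamiltonian, so it applies equally to electrons, nucleons and ultracold atoms, at any temperature. Two consequences hold throughout its range.

The first concerns binding. Suppose that $A^\dagger$ creates a normalised $K$-fermion cluster. The separable attraction $-UA^\dagger A$, with $U>0$, then has $N$-particle ground-state energy at least $-UY$, whatever the cluster wavefunction. A cluster made of $K/2$ uniform pairs attains this value.

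The second concerns interference. Send independently prepared clouds $\alpha$ and $\beta$ into the two inputs of a balanced beam splitter. Each creation operator reaches a chosen output with an amplitude of modulus $2^{-1/2}$, so all $N$ fermions leave through it with probability $2^{-N}\|\alpha\wedge\beta\|^2$. Thus $Y$ is the greatest possible enhancement over distinguishable particles. For four fermions in each input and unrestricted orbitals, the sharp limit is 6, compared with 70 for eight elementary bosons.

**Outlook**

Yang's conjecture is not settled here in full. Among even $K$, $N$ and $d$, the cases with $n_1\ge6$ and $n_2<n_1^3$ remain open, the smallest being $K=6$, $N=12$, $d=18$. The cubic threshold comes from the estimates above, and I do not claim that it has physical meaning. I have also not classified the maximisers or treated odd $K$, for which the leading-order result of [9] remains the best I know.

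The two upper-bound proofs never use the parity of $q$ or $r$. With generalised binomial coefficients in (1), they give $\Lambda\le Y$ for odd $N$ or $d$ as well, provided that $q,r\ge4$ for $K=4$, or $q,r\ge K^3$ for even $K\ge6$. Sharpness is not claimed in those cases, and finding the exact cost of an unpaired fermion is a natural next problem.
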